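# A short proof that Kähler threefolds with a free non-amenable action are tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat, Paris-Romaskevich and Xie proved that a compact Kähler manifold of dimension at most 3, on which a non-amenable group of automorphisms acts freely, is a three-dimensional torus. We give a short proof by counting the eigenvalues of modulus one in the Lefschetz formulas. It does not use the Beauville–Bogomolov decomposition, the classification of surfaces or the Tits alternative. We also give an elementary explicit example of such an action.

## 1. Introduction

Manifolds are connected, and amenability refers to discrete groups. An action is *free* if no element other than the identity has a fixed point.

**Theorem** (Cantat–Paris-Romaskevich–Xie [CPX, Theorem A]). *Let $M$ be a compact Kähler manifold of dimension $n\le 3$. If a non-amenable subgroup $\Gamma\subset\operatorname{Aut}(M)$ acts freely on $M$, then $n=3$ and $M$ is a complex torus.*

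### The known proof

The only previous proof I know is that of [CPX]. It reduces to free groups by the Tits alternative for $\operatorname{Aut}(M)$. It then treats curves, surfaces and threefolds in turn, using the classification of surfaces with trivial canonical bundle in dimension 2.

For threefolds of non-negative Kodaira dimension, it shows that $K_M$ is torsion, using the finiteness of the action on the base of the Iitaka fibration. The Beauville–Bogomolov decomposition, which rests on Yau's theorem, then leaves étale quotients of tori, of Calabi–Yau threefolds, and of products of a K3 surface with an elliptic curve. Each family needs its own argument. Negative Kodaira dimension is handled by a further case analysis of the Albanese map.

### What is new

The proof below treats all dimensions $n\le3$ together. It never considers the Kodaira dimension of $M$ and never passes to a covering of $M$. The Tits alternative, the Iitaka fibration of $M$, both classification theorems and the analysis of étale quotients all disappear. The classical results that remain are listed in Section 2, and the proof in [CPX] needs them too.

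Put $q=h^{1,0}(M)$. The Albanese map quickly reduces the theorem to excluding $q=0$ and $q=2$. The new point is that neither case requires prior knowledge of $K_M$. Automorphisms act unitarily on $H^{3,0}$, so the Lefschetz formulas supply enough information about this space. In particular, when $q=2$, counting eigenvalues of modulus one produces two independent invariant 3-forms, which is impossible.

Several ingredients come from [CPX, §3]:

- the exclusion of invariant subvarieties and the use of Ueno's theorem;
- the primitivity of $H^3$, used there for Calabi–Yau threefolds;
- wedging 2-forms with 1-forms, used there when $h^{3,0}=0$.

Cases are also organised by $q$ in the work of Oguiso and Zhang on wild automorphisms [OZ].

Section 4, which is independent of the proof, gives an explicit free action on a three-dimensional torus.

## 2. Classical tools

Let $M$ be a compact Kähler manifold of dimension $n$. Write $H^{p,0}$ for the space of holomorphic $p$-forms and $h^{p,0}$ for its dimension. These are zero for $p>n$. Besides the Hodge decomposition and the basic properties of the Albanese map, we use four geometric results.

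**Lefschetz formulas** [GH, Ch. 3, §4]. If $f\in\operatorname{Aut}(M)$ has no fixed point, then
$$\sum_p(-1)^p\operatorname{tr}\big(f^*|H^p(M,\mathbb C)\big)=0
\qquad\text{and}\qquad
\sum_p(-1)^p\operatorname{tr}\big(f^*|H^{p,0}\big)=0 .$$

**Hodge–Riemann relations** [GH, Ch. 0, §7]. If $n=3$, the $\operatorname{Aut}(M)$-invariant Hermitian form $i\int_M u\wedge\bar v$ is definite on the primitive part of each $H^{p,3-p}$. Here a class is primitive if its product with a given Kähler class vanishes in $H^5$. Hence $\operatorname{Aut}(M)$ acts unitarily on $H^{3,0}$, and on all of $H^3(M,\mathbb C)$ if $b_5(M)=0$.

**Ueno's theorem** [U, Theorem 10.9 and Corollary 14.3]. Let $Y$ be an irreducible closed analytic subset of a complex torus, and let $K$ be the largest subtorus with $Y+K=Y$. Then $Y/K$ is a point or a variety of general type. In particular, $\operatorname{Aut}(Y/K)$ is finite.

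**The Fujiki–Lieberman theorem** [F, L]. The Lie group of automorphisms fixing a given Kähler class has finitely many components. In particular, it is finite if $M$ has no nonzero holomorphic vector field.

We also need two standard lemmas.

**Lemma 1.** *If $f\in\operatorname{Aut}(M)$ has no periodic point, then $f^*$ has the same eigenvalues, with algebraic multiplicities, on $H^{\rm even}(M,\mathbb C)$ and on $H^{\rm odd}(M,\mathbb C)$. The same holds for $\bigoplus_{p\text{ even}}H^{p,0}$ and $\bigoplus_{p\text{ odd}}H^{p,0}$.*

*Proof.* By the Lefschetz formulas for $f^k$, the two lists of eigenvalues have the same $k$-th power sum for every $k\ge1$. The sequences $(\lambda^k)_{k\ge1}$, for distinct $\lambda\in\mathbb C^*$, are linearly independent. ∎

**Lemma 2.** *If all eigenvalues of all elements of a group $G\subset\operatorname{GL}_m(\mathbb Z)$ have modulus one, then $G$ is virtually solvable.*

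*Proof.* The elements of $G$ of the form $I+3N$, with $N$ an integer matrix, form a subgroup of finite index. The eigenvalues of such an $N$ have modulus at most $2/3$. So the integer matrices $N^k$ tend to $0$, and $N$ is nilpotent. A group of unipotent matrices can be simultaneously triangularised (Kolchin's theorem), so it is solvable. ∎

## 3. Proof of the theorem

Virtually solvable groups are amenable, and amenability is stable under extensions. So if a homomorphism defined on $\Gamma$ has virtually solvable image, we may replace $\Gamma$ by the kernel, which is again non-amenable and acts freely. We call this *shrinking* $\Gamma$.

We argue by induction on $n$, the case $n=0$ being vacuous. Since $n\le3$, the induction hypothesis says that no non-amenable group acts freely by automorphisms on a compact Kähler manifold of dimension less than $n$.

### Step 1. There are no invariant subvarieties

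*No non-amenable subgroup of $\Gamma$ preserves a nonempty closed analytic subset $Z\ne M$.*

Otherwise choose such a $Z$ of minimal dimension. Its singular locus is invariant and has smaller dimension, so it is empty. A subgroup of finite index then acts freely on a connected component of $Z$, contradicting the induction hypothesis.

This has three consequences, which remain valid whenever $\Gamma$ is shrunk.

**(a)** *A nonzero $\Gamma$-invariant holomorphic form vanishes nowhere.* Indeed, its zero set is invariant.

**(b)** *If $\Gamma$ acts trivially on $H^{3,0}$, then $h^{3,0}\le1$.* Indeed, by (a), evaluation at a point $x$ embeds $H^{3,0}$ in $\bigwedge^3T_x^*M$.

**(c)** *If $M\to B$ is a nonconstant $\Gamma$-equivariant holomorphic map, then the image of $\Gamma$ in $\operatorname{Aut}(B)$ is not virtually solvable.* Otherwise, after shrinking, $\Gamma$ would preserve every fibre.

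### Step 2. Reduction to $q=0$ and $q=2$

The Albanese map $\alpha\colon M\to A$ is equivariant for an affine action of $\Gamma$ on the $q$-dimensional torus $A$. Let $Y=\alpha(M)$, and let $K$ be as in Ueno's theorem. The linear parts of the elements of $\Gamma$ preserve $K$, so the map $M\to Y/K$ is equivariant. By Ueno's theorem and (c), $Y/K$ is a point. Thus $Y$ is a translate of a subtorus. The Albanese image lies in no translate of a proper subtorus, so $Y=A$. In particular, $q\le n$.

The automorphism group of an elliptic curve is solvable, so $q\neq1$ by (c).

Suppose $q\ge2$. Shrink $\Gamma$ so that it acts on $H^{1,0}$ with determinant 1. In linear coordinates on $A$, the form
$$\theta=\alpha^*(dz_1\wedge\dots\wedge dz_q)$$
is then invariant. It is nonzero because $\alpha$ is surjective, so it vanishes nowhere by (a).

If $q=3$, it follows that $n=3$ and that $\alpha$ is a finite unramified covering. Hence $M$ is a torus. It remains to exclude $q=0$ and $q=2$.

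### Step 3. The case $q=0$ is impossible

Here $b_1=0$. By Poincaré duality, $H^{\rm odd}=0$ if $n\le2$, while $b_5=0$ and $H^{\rm odd}=H^3$ if $n=3$. In both cases $\Gamma$ acts unitarily on $H^{\rm odd}$, by the Hodge–Riemann relations.

Hence all eigenvalues of every $f\in\Gamma$ on $H^*(M,\mathbb C)$ have modulus one. This is clear if $f$ has finite order. Otherwise $f$ has no periodic point, and Lemma 1 applies. By Lemma 2, applied to integral cohomology modulo torsion, we may shrink $\Gamma$ so that it acts trivially on $H^*(M,\mathbb C)$.

The holomorphic Lefschetz formula for any $f\ne\mathrm{id}$ in $\Gamma$ now reads
$$h^{3,0}=1+h^{2,0}.$$
By (b), $h^{3,0}=1$ and $h^{2,0}=0$. Contraction with a nonzero holomorphic 3-form embeds the space of holomorphic vector fields in $H^{2,0}=0$. So $\Gamma$ is finite by the Fujiki–Lieberman theorem, a contradiction.

### Step 4. The case $q=2$ is impossible

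Here $\Gamma$ acts on $H^{1,0}$ through $\operatorname{SL}_2(\mathbb C)$. Shrink it so that it acts trivially on $H^1(M,\mathbb Z)\otimes\mathbb Z/3$. Then no element has trace zero on $H^{1,0}$, since its square would act as $-I$ on $H^1$.

Call $f\in\Gamma$ *hyperbolic* if its eigenvalues on $H^{1,0}$ are $\lambda,\lambda^{-1}$ with $|\lambda|>1$. Hyperbolic elements exist. Otherwise Lemma 2, applied to $H^1(M,\mathbb Z)$, would let us shrink $\Gamma$ so that it acts on $A$ by translations, contradicting (c).

**Claim.** *We have $h^{3,0}=2$, and every hyperbolic $f$ acts trivially on $H^{3,0}$.*

Choose a basis $\omega_+,\omega_-$ of $H^{1,0}$ with $f^*\omega_\pm=\lambda^{\pm1}\omega_\pm$ and $\omega_+\wedge\omega_-=\theta$. Let $\sigma\in H^{2,0}$ be a generalised eigenvector of $f^*$ whose eigenvalue $\mu$ has modulus one. Then $\sigma\wedge\omega_\pm$ lies in the generalised eigenspace of $H^{3,0}$ for $\mu\lambda^{\pm1}$. As $f^*$ is unitary on $H^{3,0}$, we get
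$$\sigma\wedge\omega_+=\sigma\wedge\omega_-=0 .$$
The forms $\omega_+$ and $\omega_-$ are independent at every point, because $\theta$ has no zeros. Hence $\sigma=u\theta$ for a holomorphic function $u$ on $M$, and $u$ is constant.

Now list the eigenvalues of modulus one of $f^*$, with multiplicity.

- On $H^{0,0}\oplus H^{2,0}$ they are $1,1$, coming from the constants and from $\theta$.
- On $H^{1,0}\oplus H^{3,0}$ they are all the eigenvalues on $H^{3,0}$.

A hyperbolic element has infinite order, so it has no periodic point. By Lemma 1 the two lists agree. Since a unitary operator is diagonalisable, the claim follows.

Finally, fix a hyperbolic $f$ and take any $g\in\Gamma$. Let $a,d$ be the diagonal entries of $g^*$ in the basis $\omega_+,\omega_-$. Since $a+d\ne0$, the traces
$$\operatorname{tr}\big((gf^k)^*|H^{1,0}\big)=a\lambda^k+d\lambda^{-k}\qquad(k\in\mathbb Z)$$
are unbounded. So some $gf^k$ is hyperbolic. By the claim, $gf^k$ and $f$ act trivially on $H^{3,0}$, and therefore so does $g$.

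Thus $\Gamma$ acts trivially on $H^{3,0}$ and $h^{3,0}=2$. This contradicts (b) and proves the theorem. ∎

## 4. An explicit example

For every elliptic curve $E=\mathbb C/\Lambda$, a non-abelian free group acts freely on $E^3$. In [CPX, §2] this is deduced from the proper affine actions of Drumm and Goldman by a Baire category argument. Here is a direct construction. It uses the idea of Goldman and Margulis [GM] that the obstruction to a fixed point (the Margulis invariant) is detected by the derivative of a trace.

Let $F$ be the free group on $a,b$. The matrices
$$a(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad b(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}$$
define a homomorphism $F\to\operatorname{SL}_2(\mathbb Z[t])$, written $w\mapsto w(t)$. Identify $E^3$ with $\mathfrak{sl}_2(\mathbb C)/\mathfrak{sl}_2(\Lambda)$, where $\mathfrak{sl}_2(\Lambda)$ is the lattice of traceless matrices with entries in $\Lambda$. Fix $\tau\in\mathbb C\setminus\mathbb Q\Lambda$ and set
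$$w\cdot X=\big(w(2)X+\tau\,w'(2)\big)\,w(2)^{-1}.$$
The matrix $w'(2)w(2)^{-1}$ is traceless because $\det w(t)=1$, and conjugation by $w(2)$ preserves the lattice. By the Leibniz rule, the formula defines an action of $F$ on $E^3$ by automorphisms.

**Proposition.** *The non-abelian free group $[F,F]$ acts freely on $E^3$.*

*Proof.* Let $1\ne w\in[F,F]$ and put $P(t)=\operatorname{tr}w(t)$. The word $w$ is conjugate to $a^{m_1}b^{n_1}\cdots a^{m_k}b^{n_k}$ with $k\ge1$ and all exponents nonzero. So $P$ is nonconstant, with leading term $\big(\prod_j m_jn_j\big)t^{2k}$.

Let $t\in\mathbb C$ with $|t|\ge2$. Nonzero powers of $a(t)$ send $\{|x|<|y|\}\subset\mathbb C^2$ into $\{|x|>|y|\}$, and nonzero powers of $b(t)$ do the reverse. By the ping-pong lemma, $w(t)$ has infinite order. Thus $P(t)\neq0$, since a traceless element of $\operatorname{SL}_2(\mathbb C)$ has order 4.

So all roots of $P$ lie in the disc $|t|<2$. By the Gauss–Lucas theorem, so do those of $P'$. Hence $P'(2)$ is a nonzero integer.

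Suppose $w\cdot X=X+Z$ with $Z\in\mathfrak{sl}_2(\Lambda)$. Multiplying on the right by $w(2)$ and taking traces gives $\tau P'(2)=\operatorname{tr}(Zw(2))\in\Lambda$. This contradicts the choice of $\tau$. ∎
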